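\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\POm}{P\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
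\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Finite groups without short mixed identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which families of finite groups have mixed identities of bounded length. The answer comes from a lower bound which is independent of the rank and allows all automorphisms of a group of Lie type as constants, apart from one explicit kind of graph automorphism. In particular, a shortest mixed identity of a simple group of simply laced type over $\Fq$ has length $\Theta(q)$ with absolute constants. This proves a conjecture of Bradford, Ersoy, Schneider and Thom. We also show that, for fixed $m\geq2$, the groups $\PSp_{2m}(q)$ with $q$ odd have non-singular mixed identities of bounded length, which disproves a conjecture of Bradford, Schneider and Thom.
\end{abstract}

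\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $\bF$ the free group on $x_1,x_2,\ldots$. Every $w\in G\ast\bF$ has a reduced expression
\begin{equation}\label{eq:word}
w=c_0x_{i(1)}^{\varepsilon(1)}c_1\cdots c_{l-1}x_{i(l)}^{\varepsilon(l)}c_l,\qquad c_j\in G,\quad\varepsilon(j)=\pm1.
\end{equation}
A constant standing between a letter and its inverse is called \emph{critical}, and \emph{reduced} means that no critical constant is trivial. The number $|w|=l$ is the \emph{length} of $w$. If $w\neq1$ evaluates to $1$ under every substitution from $G$, it is a \emph{mixed identity} of $G$. We write $\ell(G)$ for the least length of a mixed identity of $G$.

For algebraic groups such identities were investigated by Golubchik and Mikhalev \cite{GM}, Tomanov \cite{To} and Gordeev \cite{Go}. For finite groups, Bradford, Schneider and Thom \cite[Theorem~1]{BST} proved that $\ell(G)$ is bounded by an absolute constant unless $G$ is almost simple with socle of Lie type, and they also ruled out the symplectic and most odd-dimensional orthogonal socles. They showed moreover that $\ell(\PSL_n(q))=\Theta(q)$, and that $\ell(\PSU_n(q))$ is $\Omega(q)$ and $O(q^2)$.

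The closest earlier work is that of Bradford, Ersoy, Schneider and Thom \cite{BEST}. They show that the simple groups of types $B_n,C_n,F_4,G_2$ have mixed identities of bounded length. For the other simple groups of Lie type they prove the bound $\Omega(q)$ with a constant depending on the rank, or $\Omega(q^{1/2})$ for Suzuki and Ree groups. Their Conjecture~4 predicts which families of simple groups have bounded $\ell$. It was left open for $\POm^\pm_{2m}(q)$ with $m,q\to\infty$. For almost simple groups they propose no answer, but observe that $\ell(\PGO^\pm_{2m}(q))\leq8$ for odd $q$.

In this article we turn \cite[Theorem~1]{BST} into a necessary and sufficient condition, valid for all finite groups. Call a simple group $S$ of Lie type \emph{simply laced} if it is one of
$$
\PSL_n(q),\ \PSU_n(q),\ \POm_{2m}^\pm(q),\ {}^3D_4(q),\ E_6(q),\ {}^2E_6(q),\ E_7(q),\ E_8(q),
$$
and put $Q=q$ in this case. For the \emph{Suzuki--Ree groups} ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, where $q$ is an odd power of $2$ or $3$, put $Q=q^{1/2}$. In both cases there is a natural map $\Aut(S)\to\Aut(\Fq)$. For $S\leq G\leq\Aut(S)$ let $d=d(G)$ be the order of the image of $G$. A \emph{folding automorphism} of $S$ is an $\Aut(S)$-conjugate of one of the following standard graph automorphisms (see Section~\ref{sec:setup}).
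$$
\begin{array}{l|c|c}
S&\text{order}&\text{type of the centralizer}\\\hline
\PSL_{2m}(q),\ \PSU_{2m}(q)\quad(m\geq2)&2&C_m\\
\POm^\pm_{2m}(q)\quad(m\geq4)&2&B_{m-1}\\
E_6(q),\ {}^2E_6(q)&2&F_4\\
\POm_8^+(q),\ {}^3D_4(q)&3&G_2
\end{array}
$$
Implied constants are absolute unless a subscript says otherwise. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group. Then $\ell(G)=O(1)$ unless
\begin{itemize}
\item[$(\ast)$] $G$ is almost simple, its socle is simply laced or a Suzuki--Ree group, and $G$ contains no folding automorphism.
\end{itemize}
If $(\ast)$ holds, then $\ell(G)=\Omega(d\,Q^{1/d})$ and $\ell(G)=O(q)$.
\end{theorem}

Since $d\,Q^{1/d}\geq\log Q$, we obtain the classification.

\begin{corollary}\label{cor:class}
A sequence of finite groups $G_i$ satisfies $\ell(G_i)\to\infty$ if and only if all but finitely many $G_i$ satisfy $(\ast)$ and their field sizes tend to infinity.
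\end{corollary}

For $d=1$ and simply laced socle, the two bounds meet.

\begin{corollary}\label{cor:simple}
Every simply laced simple group $S$ over $\Fq$ has $\ell(S)=\Theta(q)$. The same is true of every $S\leq G\leq\Aut(S)$ with $d(G)=1$ which contains no folding automorphism.
\end{corollary}

This covers the case of \cite[Conjecture~4]{BEST} that remained open, so that conjecture holds. It also closes the gap for the unitary groups. Finally, it settles the effect of the transpose-inverse automorphism, which was asked about in \cite{BST}: the extension of $\PGL_n(q)$ by it has $\ell=\Theta(q)$ for odd $n$ and bounded $\ell$ for even $n\geq4$.

The lower bound is a consequence of a statement about single words.

\begin{theorem}\label{thm:lower}
Let $S$ be simply laced or a Suzuki--Ree group, and $S\leq G\leq\Aut(S)$. Suppose that $w\in G\ast\bF$ has positive length and is constant on $S$, and that no critical constant of $w$ is a folding automorphism. Then $|w|=\Omega(d\,Q^{1/d})$.
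\end{theorem}

The next result shows that the dependence on $d$ is sharp, or nearly so, in several regimes. For $\PSL_2(q)$ a sharp bound is in \cite{BST}.

\begin{theorem}\label{thm:field}
Let $S$ be simply laced with root system $\Phi$, and $S\leq G\leq\Aut(S)$.
\begin{enumerate}[\normalfont(i)]
\item If an involution of $G$ acts non-trivially on $\Fq$, then $\ell(G)=O(q^{1/2})$.
\item If $S$ is untwisted, $q=r^d$, and $G$ contains the standard field automorphism $t\mapsto t^r$, then $\ell(G)=O_\Phi(dr(\log q)^2)$ and $\ell(G)=O_{\Phi,r}(d)$.
\end{enumerate}
\end{theorem}

The \emph{content} of $w$ is the element of $\bF$ left after deleting all constants, and $w$ is \emph{singular} if its content is trivial. The bounded identities behind Theorem~\ref{thm:main} are singular for all infinite families. It was conjectured that this is unavoidable: only finitely many non-abelian finite simple groups should have a non-singular mixed identity of given length \cite[Conjecture~1]{BST2}, and no infinite simple locally finite group should have one at all \cite[Conjectures~3]{BEST}. Both statements are false.

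\begin{theorem}\label{thm:nonsing}
Let $m\geq2$. For every field $E$ of characteristic different from $2$, the group $\PSp_{2m}(E)$ has a non-singular mixed identity of length $O_m(1)$.
\end{theorem}

Our lower bound rests on a leading coefficient which is a product of operators of rank one. This idea goes back to \cite{GM,To}, and the averaging over Frobenius twists is taken from \cite[Section~4]{BST}. Schwartz--Zippel estimates are used in \cite{BST,BEST}, and for twisted groups also in \cite{BGGT}. We remove the dependence on the rank by working in the adjoint module, where a dense set of long root lines has a parametrization of degree at most four in every rank.

Section~\ref{sec:basic} fixes notation, and Section~\ref{sec:small} finds the constants for which the leading coefficient must vanish. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorem~\ref{thm:main}. Theorems~\ref{thm:field} and~\ref{thm:nonsing} are proved in Sections~\ref{sec:field} and~\ref{sec:sp}, and the last section lists what remains open.

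\section{Basic observations}\label{sec:basic}

\subsection{Words}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

\begin{lemma}[{\cite[Lemma~3.2]{BST}}]\label{lem:normal}
If a non-trivial word in $G\ast\bF$ of length $l$ vanishes on a non-trivial normal subgroup of $G$, then $\ell(G)\leq2l$.
\end{lemma}

The next lemma is the usual commutator trick, cf.\ \cite{KT}.

\begin{lemma}\label{lem:combine}
Let $1\neq S\trianglelefteq G$ and let $u_1,\ldots,u_m\in G\ast\langle x\rangle$ have lengths between $1$ and $L$. If every $g\in S$ satisfies $u_i(g)=1$ for some $i$, then $\ell(G)=O(m^2L)$.
\end{lemma}

\begin{proof}
Repeating words, we may assume that $m$ is a power of two. Pair off the words and replace each pair $u,u'$ by $[u^y,u']$, where $y$ is a new variable. This word is non-trivial, has length at most $4L+4$, and vanishes wherever $u$ or $u'$ does. After $\log_2m$ rounds we have one word of length at most $m^2(L+2)$ which vanishes on $S$. Now apply Lemma~\ref{lem:normal}.
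\end{proof}

\subsection{Groups of Lie type}\label{sec:setup}
General references are \cite{Ca,GLS,St}. Let $q=p^e$ and $K=\overline{\mathbb F}_p$. Let $\Phi$ be an irreducible root system with base $\Pi$, highest root $\theta$, Weyl group $W$ and longest element $\omega_0$. If there is only one root length, all roots count as long. Let $\fg$ be the Lie algebra over $K$ with Chevalley basis $v_\alpha$ ($\alpha\in\Phi$), $h_\alpha$ ($\alpha\in\Pi$). On it acts the adjoint group $\bG$, with root subgroups $X_\alpha=\{x_\alpha(t)\}$, maximal torus $\bT$ and opposite Borel subgroups $\bB=\bT\bU$ and $\bB^-=\bT\bU^-$.

Each length-preserving symmetry $\gamma$ of the Dynkin diagram defines a \emph{standard graph automorphism} of $\fg$ by $\gamma v_{\pm\alpha}=v_{\pm\gamma\alpha}$ for $\alpha\in\Pi$. These form a group $\Gamma$, and we set $\bA=\bG\rtimes\Gamma$. We call $\gamma\in\Gamma$ \emph{admissible} unless $\gamma\neq1$ and $\Phi$ has type $A_{2m}$. Let $\varphi\colon\fg\to\fg$ raise all coordinates to the power $p$. The group $\bA\rtimes\langle\varphi\rangle$ acts semilinearly on $\fg$, and by conjugation on $\bG$.

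The simple groups we consider are $S=O^{p'}(\bG^F)$, with $F$ as follows.
\begin{itemize}
\item \emph{Simply laced case:} $\Phi$ has type $A$, $D$ or $E$, and $F=\gamma_0\varphi^e$ with $\gamma_0\in\Gamma$. Put $F_1=F$.
\item \emph{Suzuki--Ree case:} $(\Phi,p)$ is $(B_2,2)$, $(G_2,3)$ or $(F_4,2)$, the exponent $e$ is odd, and $F=\psi^e$. Here $\psi$ is the special isogeny of $\bG$. It preserves $\bB$ and $\bB^-$, exchanges long and short root subgroups, and satisfies $\psi^2=\varphi$. Put $F_1=F^2=\varphi^e$.
\end{itemize}
The finitely many cases in which this group is not simple only affect the implied constants, and we ignore them.

Let $\bA^F$ be the group of elements of $\bA$ commuting with $F$. In the Suzuki--Ree case it equals $S$. By Steinberg's theorem \cite[Section~2.5]{GLS}, conjugation gives a surjection
\begin{equation}\label{eq:aut}
\bA^F\rtimes\langle\varphi\rangle\longrightarrow\Aut(S)\quad\text{with kernel }\langle F_1\rangle.
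\end{equation}
So each $c\in\Aut(S)$ has a \emph{lift} $\hat c=a\varphi^i$, and $\nu(c)=i\bmod e$ is well defined. This is the map $\Aut(S)\to\Aut(\Fq)\cong\mathbb Z/e$ of the introduction. The folding automorphisms are the $\Aut(S)$-conjugates of the images of the non-trivial admissible elements of $\Gamma\cap\bA^F$.

\subsection{Root elements}
The Killing form, rescaled so that $\kappa(v_\alpha,v_{-\alpha})=1$ for long roots $\alpha$, is integral on the Chevalley basis. It therefore gives an $\bA$-invariant symmetric form $\kappa$ on $\fg$, possibly degenerate, with $\kappa(\varphi y,\varphi z)=\kappa(y,z)^p$. For a long root $\alpha$, the number $\kappa(v_\alpha,y)$ is the coefficient of $v_{-\alpha}$ in $y$, and
\begin{equation}\label{eq:root}
x_\alpha(t)y=y+t[v_\alpha,y]-t^2\kappa(v_\alpha,y)v_\alpha.
\end{equation}
The orbit $\cO=\bG v_\theta$ is irreducible, contains all long root vectors, and is stable under $K^\times$, $\bA$ and $\varphi$. For $z=gv_\theta\in\cO$ we have $\kappa(gv_{-\theta},z)=1$, so $\kappa(\cdot,z)$ does not vanish identically on $\cO$. For $g\in\bG$ put $\Delta(g)=\kappa(v_\theta,gv_\theta)$. Whether $\Delta(g)$ is zero depends only on $\bB g\bB$.

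\begin{lemma}\label{lem:pair}
Let $\Phi$ be simply laced, $g\in\bG$ and $\bL=\langle X_\theta,gX_\theta g^{-1}\rangle$. If $\Delta(g)\neq0$, then $\bL$ is a closed subgroup of type $A_1$. Otherwise $\bL$ is nilpotent of class at most two, and its exponent divides $2p$.
\end{lemma}

\begin{proof}
As $\bB$ normalizes $X_\theta$, the Bruhat decomposition reduces us to the case that $g$ represents some $\omega\in W$. Then $\bL=\langle X_\theta,X_{\omega\theta}\rangle$, and $\Delta(g)\neq0$ if and only if $\omega\theta=-\theta$. If $\omega\theta\neq-\theta$, the two root groups commute or generate the unitriangular group of degree three.
\end{proof}

\section{Small automorphisms}\label{sec:small}

Call $a\in\bA$ \emph{small} if $\kappa(v,av)=0$ for all $v\in\cO$. The small elements form a closed set which is invariant under conjugation by $\bA\rtimes\langle\varphi\rangle$. This is Tomanov's condition \cite{To} for the adjoint module, see also \cite{AS}. For inner automorphisms it was analysed in \cite{Go}. In the language of buildings it is a form of domesticity, and the list obtained below is known in that setting, see \cite{PV1,PV2} and the references there. We give a direct proof of what we need, valid in every characteristic.

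For $J\subseteq\Pi$ let $\bR_J\leq\bU$ be the unipotent radical of the standard parabolic subgroup of type $J$. Let $\lambda_J$ be the cocharacter of $\bT$ which pairs to $0$ with the roots in $J$ and to $1$ with the other simple roots.

\begin{lemma}\label{lem:tests}
Let $\gamma\in\Gamma$ and $a\in\bT\gamma$.
\begin{enumerate}[\normalfont(i)]
\item If $a$ is small and $\alpha$ is a long root fixed by $\gamma$, then $av_\alpha=v_\alpha$.
\item If $\alpha\in\Pi$ is long and $x_\alpha(s)a$ is small, then $s=0$.
\item Let $\gamma J=J$, $u\in\bR_J$ and $y\in\langle X_\alpha\mid\alpha\in J\rangle$. If $uya$ is small, so is $ya$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $av_{\pm\alpha}=s^{\pm1}v_{\pm\alpha}$ for some $s\in K^\times$, and $ah_\alpha=h_\alpha$. The vector $v=x_\alpha(1)v_{-\alpha}=v_{-\alpha}+h_\alpha-v_\alpha$ lies in $\cO$, and $\kappa(v,av)=2-s-s^{-1}$. Hence $s=1$.

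(ii) Suppose $s\neq0$. Conjugating by the image of $\lambda_\varnothing$, we see that $x_\alpha(t)a$ is small for all $t\neq0$. By \eqref{eq:root}, the coefficient of $t^2$ in $\kappa(v,x_\alpha(t)av)$ is $-\kappa(v,v_\alpha)\kappa(v_\alpha,av)$. Neither factor vanishes identically on the irreducible variety $\cO$, a contradiction.

(iii) The conjugate of $uya$ by $\lambda_J(t)$ tends to $ya$ as $t\to0$.
\end{proof}

Let $\Phi$ be simply laced and $\gamma$ admissible. Then $\gamma$ fixes a simple root, and each $\gamma$-orbit $J\subseteq\Pi$ consists of mutually orthogonal roots. The product $\omega_J$ of the reflections in these roots has the $\gamma$-fixed representative $n_J=\prod_{\alpha\in J}x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$. The $\omega_J$ generate $W^\gamma$, every root is $W^\gamma$-conjugate to a simple root, and $\omega_0$ is a product of elements $\omega_J$ in which the lengths add up \cite[Chapter~13]{Ca}. It follows that for every root $\delta$,
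\begin{equation}\label{eq:dich}
\text{either }\gamma v_\delta=v_\delta\quad\text{or}\quad(\delta,\gamma\delta)=0.
\end{equation}
Here the inner product is normalized by $(\delta,\delta)=2$.

\begin{lemma}\label{lem:issmall}
If $\Phi$ is simply laced, every admissible $\gamma$ is small.
\end{lemma}

\begin{proof}
For $\gamma=1$ this follows from $\kappa(v_\theta,v_\theta)=0$. In general, $K^\times\bU^-v_\theta$ is dense in $\cO$, so the claim is a polynomial identity over $\mathbb Z$ in the root coordinates of $\bU^-$. We may therefore work over $\mathbb C$.

Let $\gamma$ have order two, and pick a root $\alpha\neq\gamma\alpha$. The function $\kappa(v,\gamma v)$ is $\bG^\gamma$-invariant and vanishes at $v_\alpha$. So it suffices to show that $\bG^\gamma v_\alpha$ is dense in $\cO$; this is one of the shared orbits of \cite{BK}. We check that $\fg=\fg^\gamma+\mathfrak z$, where $\mathfrak z$ is the centralizer of $v_\alpha$.

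The Cartan subalgebra is spanned by $\ker\alpha\subseteq\mathfrak z$ and $h_\alpha+h_{\gamma\alpha}\in\fg^\gamma$. If $\gamma\delta=\delta$, then $v_\delta\in\fg^\gamma$. If $\gamma\delta\neq\delta$, then $v_\delta+\gamma v_\delta\in\fg^\gamma$, and it is enough that one of the two summands lies in $\mathfrak z$. If neither does, then $(\alpha,\delta)<0$ and $(\alpha,\gamma\delta)<0$. By \eqref{eq:dich} we have $\delta\neq-\alpha$, so $\beta=\alpha+\delta$ is a root, and $(\beta,\gamma\beta)=2(\alpha,\gamma\delta)<0$. This contradicts \eqref{eq:dich}.

Let $\gamma$ have order three, so that $\Phi=D_4$ and $\Gamma\cong S_3$, with transpositions $\gamma_1,\gamma_2,\gamma_3$. Every root has equal coefficients at two of the three outer nodes. By \eqref{eq:dich}, each vector of the Chevalley basis is then fixed by some $\gamma_i$. Hence the signed sum over $\Gamma$ annihilates $\fg$, that is, $1+\gamma+\gamma^{-1}=\gamma_1+\gamma_2+\gamma_3$ on $\fg$. The previous cases give $2\kappa(v,\gamma v)=\kappa(v,\gamma v)+\kappa(v,\gamma^{-1}v)=0$ on $\cO$.
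\end{proof}

\begin{lemma}\label{lem:classify}
If $\Phi$ is simply laced, the small elements of $\bA$ are exactly the $\bG$-conjugates of the admissible elements of $\Gamma$.
\end{lemma}

\begin{proof}
Let $a\in\bG\gamma$ be small. Suppose first that $\gamma$ is not admissible. Then $\fg=\mathfrak{sl}_n$ with $n$ odd, $\kappa$ is the trace form, and $av=-Mv^\top M^{-1}$ for an invertible matrix $M$. The elements of $\cO$ are $v=yz^\top$ with non-zero columns $y,z$ such that $z^\top y=0$, and
$$
\kappa(v,av)=-(z^\top Mz)(y^\top M^{-1}y).
$$
As $n$ is odd, neither $M$ nor $M^{-1}$ is alternating. The variety of pairs $(y,z)$ is irreducible, so the product does not vanish identically. This contradiction shows that $\gamma$ is admissible.

\emph{Step 1: If $a=ut\gamma$ with $u\in\bU$ and $t\in\bT$, then $t\gamma$ is $\bT$-conjugate to $\gamma$.} By Lemma~\ref{lem:tests}(iii) with $J=\varnothing$, the element $t\gamma$ is small. By Lemma~\ref{lem:tests}(i) and \eqref{eq:dich}, $\beta(t)=1$ for every $\gamma$-fixed root $\beta$. Starting from a fixed node, we can exhaust $\Pi$ by connected $\gamma$-stable subdiagrams, adding one orbit at a time. The sum of the nodes of such a subdiagram is a $\gamma$-fixed root. Hence $\prod_{\alpha\in J}\alpha(t)=1$ for every orbit $J$. The simple roots identify $\bT$ with $(K^\times)^\Pi$, on which $\gamma$ permutes the coordinates. So $t=s^{-1}\gamma(s)$ for some $s\in\bT$, as required.

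\emph{Step 2: If $a$ normalizes a Borel subgroup $\bB_1$ and $J$ is an orbit, then $a$ normalizes a Borel subgroup in position $\omega_J$ relative to $\bB_1$.} After conjugation, $\bB_1=\bB$ and, by Step~1, $a\in\bU\gamma$. The automorphism $\gamma$ permutes the coordinates of $\bU/\bR_J\cong K^J$ cyclically. Conjugating by an element of $\bU$, we may thus assume that $a\in\bR_Jx_\alpha(s)\gamma$ for a single $\alpha\in J$. Parts (iii) and (ii) of Lemma~\ref{lem:tests} give $s=0$. Now $n_J\bB n_J^{-1}$ is $\gamma$-stable and contains $\bR_J$, so $a$ normalizes it.

Every automorphism of $\bG$ preserves a Borel subgroup \cite[Theorem~7.2]{St}. Applying Step~2 along a length-additive factorization of $\omega_0$, we find two opposite Borel subgroups normalized by $a$. So $a$ is conjugate into $\bT\gamma$, and hence to $\gamma$ by Step~1. The converse is Lemma~\ref{lem:issmall}.
\end{proof}

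\begin{lemma}\label{lem:finite}
Let $S$ be simply laced or a Suzuki--Ree group. An element $a\in\bA^F$ is small if and only if it induces the identity or a folding automorphism of $S$.
\end{lemma}

\begin{proof}
Only necessity remains to be shown. In the simply laced case, $a=y\gamma y^{-1}$ with $y\in\bG$ and $\gamma$ admissible. Since $a$ commutes with $F$, so does $\gamma$, and $y^{-1}F(y)\in\bG^\gamma$. By the Bruhat decomposition, $\bG^\gamma$ is generated by the torus $\bT^\gamma$, the group $\bU^\gamma$, which is contracted by $\lambda_\varnothing$, and the $n_J$, each of which lies in a $\gamma$-fixed image of $\SL_2(K)$. So $\bG^\gamma$ is connected. By the Lang--Steinberg theorem \cite[Theorem~10.1]{St}, we can then choose $y\in\bG^F$.

In the Suzuki--Ree case $a\in S$. Let $\bB_1$ be a Borel subgroup containing $a$, and let $\mathbf P\supset\bB_1$ be the parabolic subgroup of type $\{\alpha\}$, where $\alpha\in\Pi$. We claim that $a$ lies in every Borel subgroup of $\mathbf P$.

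If $\alpha$ is long, conjugate so that $\bB_1=\bB$, and write $a=ux_\alpha(s)t$ with $u\in\bR_{\{\alpha\}}$ and $t\in\bT$. By Lemma~\ref{lem:tests}, both $t$ and $x_\alpha(s)t$ are small, whence $\alpha(t)=1$ and $s=0$. So $a$ is central in $\mathbf P/\bR_{\{\alpha\}}$, and the claim follows. The case of short $\alpha$ follows from this, because $F$ is bijective, fixes $a$, and exchanges the long and short types.

Any two Borel subgroups are joined by a chain in which neighbours lie in such a $\mathbf P$. Hence $a$ lies in all Borel subgroups, and $a=1$.
\end{proof}

\section{The upper bounds in Theorem~\ref{thm:main}}\label{sec:upper}

For non-trivial constants $k$ and $c$ put
$$
w_{k,c}(x)=[k^z,k]=z^{-1}k^{-1}z\,k^{-1}z^{-1}kz\,k,\qquad\text{where }z=k^{c^x}=x^{-1}c^{-1}xkx^{-1}cx.
$$
This word is reduced of length $16$. It vanishes at $g$ whenever $k$ and $k^{c^g}$ generate a nilpotent group of class at most two. If $\Phi$ is simply laced, $k$ lies in a root subgroup and $a\in\bA$ is small, then $\langle k,k^a\rangle$ is such a group. To see this, conjugate $k$ into $X_\theta$ and write $a=g\gamma$. Then $\Delta(g)=\pm\kappa(v_\theta,av_\theta)=0$, and Lemma~\ref{lem:pair} applies.

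\begin{lemma}\label{lem:fold}
If $S\leq G\leq\Aut(S)$ contains a folding automorphism $c$, then $\ell(G)\leq16$.
\end{lemma}

\begin{proof}
Take $1\neq k\in X_\theta^F$. For each $g\in G$, the automorphism $c^g$ is induced by a small element. Hence $w_{k,c}$ is a mixed identity of $G$.
\end{proof}

The same word serves for the untwisted groups with two root lengths. That these have bounded identities is known \cite[Theorem~2.4]{BEST}, by work building on \cite{To,Go}. We include the short argument.

\begin{lemma}\label{lem:nsl}
If $S$ is a simple group $B_n(q)$ $(n\geq2)$, $C_n(q)$ $(n\geq3)$, $F_4(q)$ or $G_2(q)$, then $\ell(S)\leq16$.
\end{lemma}

\begin{proof}
Take $\Phi=D_{n+1},A_{2n-1},E_6,D_4$ and $\gamma$ of order $b=2,2,2,3$, respectively. Then $S$ is the subgroup of $\bG^\gamma$ generated by the images of the diagonal maps $\SL_2(q)\to\prod_{\alpha\in J}\langle X_\alpha,X_{-\alpha}\rangle$, where $J$ runs over the $\gamma$-orbits in $\Pi$. It contains $k=x_\beta(1)$ for a fixed simple root $\beta$. It suffices to find $1\neq c\in S$ acting on $S$ in the same way as a small element of $\bA$, for then $w_{k,c}$ vanishes on $S$.

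Let $|J|=b$, let $y\in\SL_2(p)$ have order $b$, and let $c\in S$ be the image of $(y,\ldots,y)$. As $y^b=1$, the elements $(y,\ldots,y)\gamma$ and $\gamma$ are conjugate in $\SL_2(K)\wr\langle\gamma\rangle$. So $c\gamma$ is small, and it acts on $S$ as $c$ does. Clearly $c\neq1$ unless $b=2$ and $p$ is odd, in which case $y=-1$. For $A_{2n-1}$ and $E_6$ we then let $J$ be the orbit of two end nodes. A neighbouring simple root takes the value $-1$ on $c$, so again $c\neq1$.

There remains $B_n(q)$ with $q$ odd. Here $\gamma$ is induced by the reflection in a vector $z_0$ of a quadratic space of dimension $2n+2$ over $\Fq$, and $S=\Omega(z_0^\perp)$. The form on $z_0^\perp$ represents both square classes. So there is a reflection $\rho$ in a vector of $z_0^\perp$ such that $c=-\rho|_{z_0^\perp}$ has trivial spinor norm and thus lies in $S$. Over $K$ all reflections are conjugate, so $\rho$ is small.
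\end{proof}

The following extends \cite[Lemma~4.1]{BST} from transvections to root elements.

\begin{lemma}\label{lem:Oq}
If $S$ is simply laced or a Suzuki--Ree group and $S\leq G\leq\Aut(S)$, then $\ell(G)=O(q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:combine} it suffices to find $1\neq k\in S$ and boundedly many positive integers of size $O(q)$ such that, for each $g\in S$, the order of $[k,g]=k^{-1}k^g$ divides one of them.

In the simply laced case take $k\in X_\theta^F$. Then $[k,g]\in\bL^F$, where $\bL=\langle X_\theta,X_\theta^g\rangle$. By Lemma~\ref{lem:pair}, either $\bL$ has exponent dividing $2p$, or $\bL^F$ is $\SL_2(q)$ or $\PGL_2(q)$. So $2p$ and $q\pm1$ suffice.

In ${}^2B_2(q)$ every element order divides one of $4$, $q-1$, $q\pm\sqrt{2q}+1$ \cite{Su}. In ${}^2G_2(q)$ it divides one of $18$, $q\pm1$, $q\pm\sqrt{3q}+1$ \cite{Wa}.

Let $S={}^2F_4(q)$ and let $\theta'$ be the highest short root, so that $X_{\theta'}=F(X_\theta)$. Take $k$ in the non-trivial normal subgroup $(X_\theta X_{\theta'})^F$ of $\bB^F$. By the Bruhat decomposition of $S$, the element $[k,g]$ is conjugate to an $F$-fixed element of
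$$
\bL=\langle X_\theta,X_{\theta'},X_{\omega\theta},X_{\omega\theta'}\rangle
$$
for some $\omega\in W$ commuting with the isometry $\tau$ of $\mathbb R\Phi$ induced by $F$. This isometry exchanges the two summands of $z=\theta/|\theta|+\theta'/|\theta'|$.

If $\omega z\neq-z$, the $\tau$-fixed vector $z+\omega z$ has positive inner product with $z$ and $\omega z$, and hence with all four roots. Then $\bL$ is unipotent, and its exponent divides $64$ since $\dim\fg=52$. If $\omega z=-z$, then $-\omega\in W$ fixes $z$, and hence fixes both of its dominant summands. Then $\bL$ is an $F$-stable group of type $B_2$ with $\bL^F\cong{}^2B_2(q)$, a case already treated.
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

In this section $S$ is simply laced or a Suzuki--Ree group. In the first case let $\bV$ be generated by the $X_\alpha$ with $\langle\alpha,\theta^\vee\rangle<0$. In the second let $\bV=\bU^-$. Either way $\bV v_\theta=\bU^-v_\theta$, so $K^\times\bV v_\theta$ is dense in $\cO$. Put $V=\bV^F\leq S$.

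\begin{lemma}\label{lem:count}
There is an absolute constant $M$ with the following property. Let $c\in\Aut(S)$ have lift $\hat c$, and let $v=uv_\theta$ and $v'=u'v_\theta$ for independent uniformly random $u,u'\in V$. Then:
\begin{enumerate}[\normalfont(i)]
\item $\mathbb P[\kappa(v,\hat cv')=0]\leq M/Q$;
\item $\mathbb P[\kappa(v,\hat cv)=0]\leq M/Q$, if $\nu(c)=0$ and $c$ is neither trivial nor folding;
\item $\mathbb P[\kappa(v,\hat cv)=0]\leq M/Q^{1/2}$, if $\nu(c)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first give coordinates $\bV\cong K^N$ such that
\begin{enumerate}[(a)]
\item the map $u\mapsto uv_\theta$ has degree $O(1)$, and
\item a non-zero polynomial of degree at most $D$ vanishes on a proportion $O(D/Q)$ of $V$.
\end{enumerate}

In the simply laced case, conjugation by $\theta^\vee$ grades the polynomial ring $K[\bV]$. The root coordinate of $-\theta$ has weight two, and the others have weight one. The $\Fq$-structure given by $F$ respects this grading. Choose an $\Fq$-rational basis of the weight one part, and one rational function of weight two which is not a polynomial in that basis. These are coordinates on $\bV$ which identify $V$ with $\Fq^N$. The weights of $\theta^\vee$ on $\fg$ lie between $-2$ and $2$. So each entry of $uv_\theta$ is homogeneous of weight at most four, and has degree at most four. This gives (a). Property (b) is the Schwartz--Zippel bound $D/q$, which does not involve $N$.

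In the Suzuki--Ree case we use root coordinates. There are only three groups $\bG$, so (a) is clear. We have $|V|=Q^N$, and $\psi^j$ has degree $O(p^{j/2})$ on $\bV$. So $V$ is cut out by equations of degree $O(Q)$. By the B\'ezout inequality \cite[Proposition~2.3]{HS}, a finite set cut out on a hypersurface of degree $D$ in $K^N$ by equations of degree at most $D'$ has at most $D(D')^{N-1}$ points. This gives (b).

Since $F_1$ fixes $v$ and $v'$ up to sign, the three events do not depend on the lift. For (i), fix $v'$. The linear form $\kappa(\cdot,\hat cv')$ is non-zero on $\cO$, hence on $\bV v_\theta$, and (a) and (b) apply. For (ii), take $\hat c\in\bA^F$. The quadratic form $\kappa(v,\hat cv)$ is non-zero on $\cO$ by Lemma~\ref{lem:finite}, and we conclude in the same way.

For (iii), note that the event is unchanged if $c$ is replaced by $c^{-1}$. In the simply laced case we may therefore assume $\hat c=g\sigma$, where $g\in\bG$ and $\sigma=\gamma\varphi^i$ with $1\leq i\leq e/2$. In the Suzuki--Ree case $\psi$ has order $e$ on $S$. So we may assume that $c$ acts as $\sigma=\psi^j$ with $1\leq j\leq e/2$, followed by conjugation with some $g\in S$. In both cases the event is $P(u)=0$, where
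$$
P(y)=\kappa(yv_\theta,g\,\sigma(y)v_\theta)=\Delta(y^{-1}g\,\sigma(y))\qquad(y\in\bG).
$$
By the Lang--Steinberg theorem, $y\mapsto y^{-1}g\,\sigma(y)$ maps $\bG$ onto $\bG$, so $P\neq0$. Since $\sigma$ preserves $\bB$, the vanishing of $P(y)$ depends only on $y\bB$. So $P$ is non-zero on $\bU^-$. In the simply laced case $P(y)$ depends only on $yv_\theta$, so in both cases $P$ is non-zero on $\bV$. Its degree there is at most $4(1+p^i)$, respectively $O(p^{j/2})$. Both are $O(Q^{1/2})$, and (b) finishes the proof.
\end{proof}

We shall substitute a one-parameter family $\mu(t)\in S$, $t\in\Fq^\times$. In the simply laced case put $\mu(t)=\theta^\vee(t)$. In the Suzuki--Ree case put
$$
\mu(t)=\theta^\vee(t)\,F(\theta^\vee(t))=\theta^\vee(t)\,\eta\big(t^{p^{e'}}\big),\qquad e'=(e-1)/2.
$$
Here $\eta=\psi\circ\theta^\vee$ is the coroot of the highest short root. It is dominant, and $\langle\theta,\eta\rangle=p$. The elements $\mu(t)$ come from $F$-fixed points of the simply connected cover, so they do lie in $S$. Let $n_0\in S$ represent $\omega_0$. It inverts each $\mu(t)$ and exchanges the lines $Kv_{\pm\theta}$.

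\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $w$ as in \eqref{eq:word}, and put $f=e/d$, $r=p^f$ and $R=Q^{1/d}\geq\sqrt2$. Choose lifts $\hat c_j\in\bA\varphi^{m_j}$ of the constants. Then $f\mid m_j$ for all $j$. The lifted word $\hat w$ is again constant on $S$, because its values lie in one coset of $S$ and \eqref{eq:aut} is injective on such a coset.

\emph{Step 1: Choice of root vectors.} Put $s(j)=\varepsilon(j)i(j)$, so that $c_j$ is critical exactly when $s(j+1)=-s(j)$. For each variable $x_i$ choose $u_i,u_{-i}\in V$ independently at random. We want
\begin{equation}\label{eq:transv}
\kappa(u_{-s(j)}v_\theta,\ \hat c_ju_{s(j+1)}v_\theta)\neq0\qquad(1\leq j\leq l-1).
\end{equation}
Lemma~\ref{lem:count}(i) applies to the non-critical constants, and (ii) or (iii) to the critical ones. If $d=1$, then (iii) does not occur and $Q=dR$. If $d\geq2$, then $d\leq3\cdot2^{(d-2)/4}$ gives $dR\leq3R^{d/2}=3Q^{1/2}$. So each condition fails with probability at most $3M/(dR)$. If $l>dR/(3M)$ we are done. Otherwise we can fix the $u_{\pm i}$ so that \eqref{eq:transv} holds.

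\emph{Step 2: The substitution.} Set $x_i=u_i\mu(t)n_0u_{-i}^{-1}$. Then $x_i^{-1}=u_{-i}\mu(t)n_0^{-1}u_i^{-1}$, and $\hat w$ takes the value $b_0\mu(t)b_1\cdots\mu(t)b_l$, where the $b_j$ do not depend on $t$ and
$$
b_j=n_0^{\varepsilon(j)}u_{-s(j)}^{-1}\,\hat c_j\,u_{s(j+1)}\qquad(1\leq j\leq l-1).
$$
Let $\pi(y)=\kappa(v_{-\theta},y)v_\theta$ be the coordinate projection onto $Kv_\theta$. Condition \eqref{eq:transv} says that $\pi b_jv_\theta\neq0$.

Put $k_j=m_0+\cdots+m_{j-1}$ and $a_j=\varphi^{k_j}b_j\varphi^{-k_{j+1}}\in\bA$. As $\varphi$ fixes $v_\theta$ and commutes with $\pi$, we have $\pi a_jv_\theta\neq0$ for $1\leq j\leq l-1$. Since $\pi$ has rank one,
\begin{equation}\label{eq:lead}
a_0\pi a_1\pi\cdots\pi a_l\neq0.
\end{equation}
On the other hand, the linear map
\begin{equation}\label{eq:const}
a_0\,\mu\big(t^{p^{k_1}}\big)\,a_1\cdots\mu\big(t^{p^{k_l}}\big)\,a_l
\end{equation}
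is the value of $\hat w\varphi^{-k_{l+1}}$, and so does not depend on $t\in\Fq^\times$.

\emph{Step 3: Degrees.} Let $[k]\in\{0,\ldots,e-1\}$ be the residue of $k$ modulo $e$. For $t\in\Fq^\times$ we have $\mu(t^{p^k})=\chi_k(t)$, where $\chi_k$ is the dominant cocharacter
$$
p^{[k]}\theta^\vee,\qquad\text{respectively}\qquad p^{[k]}\theta^\vee+p^{[k+e']}\eta.
$$
On $\fg$, the operator $\chi_k(t)$ is a Laurent polynomial in $t$ with exponents of absolute value at most $\langle\theta,\chi_k\rangle$. Its top coefficient is $\pi$, because $\langle\alpha,\theta^\vee\rangle<2$ for all roots $\alpha\neq\theta$.

For $0\leq i<d$, replace $t$ by $t^{r^i}$ in \eqref{eq:const}. The result agrees on $\Fq^\times$ with a Laurent polynomial whose exponents lie between $-D_i$ and $D_i$, where
$$
D_i=\sum_{j=1}^l\langle\theta,\chi_{k_j+fi}\rangle>0,
$$
and whose coefficient of $t^{D_i}$ is \eqref{eq:lead}. This Laurent polynomial is not constant, but takes a single value on $\Fq^\times$. Hence $2D_i\geq q-1$.

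Now sum over $i$. For fixed $j$, the residue $[k_j+fi]$ runs through $0,f,\ldots,e-f$. In the Suzuki--Ree case $e'\equiv(f-1)/2$ modulo $f$. Therefore
$$
d(q-1)\leq2\sum_{i=0}^{d-1}D_i=2lb\,\frac{q-1}{r-1},
$$
where $b=2$ in the simply laced case and $b=2+\sqrt{pr}\leq4\sqrt r$ in the Suzuki--Ree case. As $R=r$, respectively $R=\sqrt r$, we obtain $l\geq d(r-1)/(2b)\geq dR/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Theorem~1]{BST}, $\ell(G)=O(1)$ unless $G$ is almost simple with socle $S$ of Lie type. If $S$ is untwisted with two root lengths, then $\ell(G)\leq32$ by Lemmas~\ref{lem:nsl} and~\ref{lem:normal}. If $G$ contains a folding automorphism, then $\ell(G)\leq16$ by Lemma~\ref{lem:fold}. Otherwise $(\ast)$ holds, and the two bounds are Theorem~\ref{thm:lower} and Lemma~\ref{lem:Oq}.
\end{proof}

\section{Field automorphisms}\label{sec:field}

\begin{proof}[Proof of Theorem~\ref{thm:field}(i)]
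Let $c$ be the involution, and choose a lift $\sigma\in\bA\varphi^{e/2}$. By \eqref{eq:aut}, $\sigma^2=F$. Fix $1\neq k\in X_\theta^F$. For $g\in S$ put $k_1=k^g$ and $k_2=\sigma(k_1)$. Then $(k^gc)^2=k_1k_2$ lies in the $\sigma$-stable group $\bL=\langle X_\theta^g,\sigma(X_\theta^g)\rangle$.

By Lemma~\ref{lem:pair}, $\bL$ has exponent dividing $2p$ or is of type $A_1$. In the latter case the $\bL$-class of $k_1k_2$ is $\sigma$-stable, as $\sigma(k_1k_2)=k_2k_1$. By the Lang--Steinberg theorem it meets $\bL^\sigma$, which is $\SL_2(q^{1/2})$ or $\PGL_2(q^{1/2})$. So Lemma~\ref{lem:combine} applies to the three words $(k^xc)^{2j}$ with $j\in\{2p,\ q^{1/2}\pm1\}$.
\end{proof}

For the second part we combine Shintani's norm map with a random covering, in the spirit of \cite{KT,BT}.

\begin{proof}[Proof of Theorem~\ref{thm:field}(ii)]
Let $\bH$ be the simply connected cover of $\bG$, let $\sigma$ be its $r$-Frobenius map, and let $c\in G$ be the induced automorphism of $S$. For $g\in\bH(q)$ put $N(g)=g\,\sigma(g)\cdots\sigma^{d-1}(g)$. Its image in $S$ is $(gc)^d$.

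For $y\in\bH$, we have $y^{-1}\sigma(y)\in\bH(q)$ if and only if $\sigma^d(y)y^{-1}\in\bH(r)$. By Lang's theorem, these two expressions map the finite set of such $y$ onto $\bH(q)$ and onto $\bH(r)$, each with fibres of constant size. Moreover, $N(y^{-1}\sigma(y))=y^{-1}\sigma^d(y)$ is conjugate to $\sigma^d(y)y^{-1}$. So for uniform $g\in\bH(q)$, the order of $N(g)$ is distributed like the order of a uniform element of $\bH(r)$. In particular $(xc)^{d|\bH(r)|}$ vanishes on $S$, and $\ell(G)=O_{\Phi,r}(d)$.

The proportion of elements of $\bH(r)$ of order dividing $r-1$ is at least some $\delta>0$ depending only on $\Phi$. Indeed, for large $r$ at least half of the split torus is regular, and the conjugates of these elements make up at least $1/(2|W|)$ of the group. For bounded $r$ the identity element suffices.

Choose $g_1,\ldots,g_m\in S$ at random, where $m=\lfloor\delta^{-1}\log|S|\rfloor+1$. Since $|S|(1-\delta)^m<1$, there is a choice for which every $g\in S$ is a zero of one of the words $(g_ixc)^{d(r-1)}$. As $m=O_\Phi(\log q)$, Lemma~\ref{lem:combine} gives the claim.
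\end{proof}

\begin{remark}
It matters that $d$ is defined through the image of $G$ in $\Aut(\Fq)$. Let $r$ be odd, $q=r^2$ and $G=\langle\PSL_2(q),c\rangle$, where $c$ is the $r$-Frobenius map times an element of $\PGL_2(q)\setminus\PSL_2(q)$. Then $G$ contains no non-trivial standard field automorphism. Still, the argument above for $\PGL_2$ shows that each $(gc)^2$ is conjugate into $\PGL_2(r)$, so $\ell(G)=\Theta(r)$. The parameter $f$ in \cite[Theorems~2 and~3]{BST} should be read accordingly.
\end{remark}

\section{The projective symplectic groups $\PSp_{2m}(q)$}\label{sec:sp}

In this section we prove Theorem~\ref{thm:nonsing}. For a commutative ring $R$, let $\Ep_{2m}(R)$ be the subgroup of $\Sp_{2m}(R)$ generated by the root elements. We use two known facts, both for $m\geq2$.
\begin{itemize}
\item $\Ep_{2m}(R)$ is normal in $\Sp_{2m}(R)$ \cite{Ta}.
\item If $R$ has finite Bass--Serre dimension, in particular if $R$ is finitely generated, then $\Sp_{2m}(R)/\Ep_{2m}(R)$ is nilpotent \cite{HV}.
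\end{itemize}

Put $Z=\mathbb Z[1/2]$. Let $A$ be the coordinate ring of $\Sp_{2m}\times\Sp_{2m}$ over $Z$, and let $X,Y\in\Sp_{2m}(A)$ be the two generic matrices. Put $C=\Ep_{2m}(Z)$ and $\Lambda=\langle C,X,Y\rangle$, and let $N$ be the normal closure of $C$ in $\Lambda$. Thus $N$ consists of the values at $(X,Y)$ of the singular words with constants in $C$. We show that $N$ is large. The three lemmas below are a special case of Stepanov's description of subring subgroups in doubly laced types \cite{Ste}, and we include their proofs.

Use the roots $\pm\epsilon_i\pm\epsilon_j$ and $\pm2\epsilon_i$, with $\theta=2\epsilon_1$, and a symplectic basis $e_{\pm1},\ldots,e_{\pm m}$. We need the relations
\begin{align}
[x_{\epsilon_1-\epsilon_2}(a),x_{\epsilon_1+\epsilon_2}(b)]&=x_{2\epsilon_1}(\pm2ab),\label{eq:c1}\\
[x_{2\epsilon_1}(a),x_{\epsilon_2-\epsilon_1}(b)]&=x_{\epsilon_1+\epsilon_2}(\pm ab)\,x_{2\epsilon_2}(\pm ab^2).\label{eq:c2}
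\end{align}
Define $R=\{a\in A\mid x_\theta(a)\in N\}$.

\begin{lemma}\label{lem:ring}
$R$ is a subring of $A$ containing $Z$. For every root $\alpha$, we have $x_\alpha(a)\in N$ if and only if $a\in R$. In particular $\Ep_{2m}(R)\leq N$.
\end{lemma}

\begin{proof}
Since $C$ contains representatives of $W$, the additive group $\{a\mid x_\alpha(a)\in N\}$ equals $R$ for all long roots, and equals some $R'$ for all short roots. Both contain $Z$. Relation \eqref{eq:c2} with $b=1$ gives $R\subseteq R'$. Relation \eqref{eq:c1} gives $2R'R'\subseteq R$. Taking one factor to be $1/2$ or $1/4$, we get $R'=R=\frac12R$, and then $RR\subseteq R$.
\end{proof}

\begin{lemma}\label{lem:stab}
If $g\in N$ fixes $e_1$, then $g\in\Sp_{2m}(R)$.
\end{lemma}

\begin{proof}
The stabilizer of $e_1$ in $\Sp_{2m}(A)$ is $\Sp_{2m-2}(A)\ltimes H(A)$. Here $H(A)$ consists of the maps
$$
(b,a)\colon y\mapsto y+\langle e_1,y\rangle b+\langle b,y\rangle e_1+a\langle e_1,y\rangle e_1
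$$
with $a\in A$ and $b\in\{e_1,e_{-1}\}^\perp=A^{2m-2}$. They multiply by
$$
(b,a)(b',a')=(b+b',a+a'+\langle b,b'\rangle),
$$
and $(0,a)=x_\theta(\pm a)$. We have $H(R)\leq\Ep_{2m}(R)\leq N$. Conversely, let $(b,a)\in N$. Taking commutators with $(b',0)$ for $b'\in Z^{2m-2}$ shows that $b\in R^{2m-2}$, and then $a\in R$. So $N\cap H(A)=H(R)$.

Write $g=g_0\cdot(b,a)$ with $g_0\in\Sp_{2m-2}(A)$. For $b'\in Z^{2m-2}$, the element $g(b',0)g^{-1}=(g_0b',2\langle b,b'\rangle)$ lies in $N$. Hence $g_0$ and $b$ have entries in $R$, and $g=g_1x_\theta(a')$ with $g_1\in\Sp_{2m}(R)$ and $a'=\pm a$. As $g_1$ normalizes $\Ep_{2m}(R)$,
$$
\Ep_{2m}(R)^{x_\theta(a')}=\Ep_{2m}(R)^g\leq N.
$$
So the two commutators $[x_\theta(a'),x_{\epsilon_2-\epsilon_1}(\pm1)]$ lie in $N$. By \eqref{eq:c2} their quotient is $x_{\epsilon_1+\epsilon_2}(\pm2a')$. Thus $a'\in R$.
\end{proof}

\begin{lemma}\label{lem:products}
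For every $g\in\Lambda$, the product of any two entries of $g$ lies in $R$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the set of $g\in\Lambda$ with this property. The entries of $g^{-1}$ are those of $g$ up to sign and position. Hence $g\in\Lambda_0$ if and only if conjugation by $g$ maps the matrix ring $M_{2m}(R)$ into itself, and $\Lambda_0$ is a subgroup. The matrices $x_\alpha(1)-1$ generate $M_{2m}(R)$ as an $R$-algebra: the long roots give $E_{i,-i}$ and hence $E_{ii}$, and then the short roots give the remaining matrix units. So $g\in\Lambda_0$ as soon as all $gx_\alpha(1)g^{-1}$ have entries in $R$.

Let $z\in\Lambda$ satisfy $z^2=1$. Then $\langle ze_1,e_1\rangle=\langle e_1,ze_1\rangle$, so both are zero. For $a\in Z$, the element $zx_\theta(a)z^{-1}\in N$ is a transvection along $ze_1$, and so it fixes $e_1$. By Lemma~\ref{lem:stab} it has entries in $R$. Applying this to the $C$-conjugates of $z$, we see that the same holds with $x_\theta(a)$ replaced by any of its $C$-conjugates. These generate $C$ by \eqref{eq:c2}. Hence $z\in\Lambda_0$.

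The involution $\theta^\vee(-1)\in C$ inverts $x_{\epsilon_1+\epsilon_2}(a)$. So the short root elements of $C$ are products of involutions, and they generate $C$ by \eqref{eq:c1}. The subgroup generated by all involutions of $\Lambda$ is normal and contains $C$, so it contains $N$. Therefore $N\leq\Lambda_0$.

Finally let $g\in\Lambda$, and write $gx_\alpha(\pm1)g^{-1}=1\pm B$. Both matrices lie in $N\leq\Lambda_0$. So $R$ contains $(1\pm B_{ii})^2$ and $\pm(1\pm B_{ii})B_{ij}$ for $i\neq j$. Taking differences gives $4B_{ii}\in R$ and $2B_{ij}\in R$. Thus $B$ has entries in $R$, and $g\in\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsing}]
By Lemma~\ref{lem:products}, the entries of $X^2$ and $Y^2$ lie in $R$. Let $R_0\subseteq R$ be the subring they generate. The group $\Sp_{2m}(R_0)/\Ep_{2m}(R_0)$ is nilpotent. So for a sufficiently long iterated commutator
$$
v=[\cdots[[x^2,y^2],y^2],\ldots,y^2],
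$$
which is non-trivial in the free group $\langle x,y\rangle$, we have $v(X,Y)\in\Ep_{2m}(R_0)\leq N$. Hence there is a singular word $u\in C\ast\langle x,y\rangle$ with $u(X,Y)=v(X,Y)$. The word $w=vu^{-1}$ has content $v$, depends only on $m$, and satisfies $w(X,Y)=1$.

If $E$ is a field of characteristic different from $2$, every pair of elements of $\Sp_{2m}(E)$ is the image of $(X,Y)$ under a ring homomorphism $A\to E$. So the image of $w$ in $\PSp_{2m}(E)\ast\langle x,y\rangle$ vanishes on $\PSp_{2m}(E)$. Its content is still $v\neq1$, and its length is at most $|w|$.
\end{proof}

Taking $E=\Fq$ with $q$ odd, and $E=\overline{\mathbb F}_p$ with $p$ odd, gives the counterexamples announced in the introduction.

\section{Outlook and further comments}

Corollary~\ref{cor:class} decides boundedness for all finite groups, but the order of magnitude of $\ell(G)$ is not determined in two situations. For the simple Suzuki--Ree groups it lies between $q^{1/2}$ and $q$, and we do not improve the lower bound of \cite{BEST}. For $d>1$ there is in general a gap between $dq^{1/d}$ and $q$ outside the cases of Theorem~\ref{thm:field}. We do not know whether the lower bound is sharp when both $d$ and the rank are large.

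In Theorem~\ref{thm:nonsing} the length must grow with $m$, by \cite[Theorem~6]{BEST}. Our proof gives no explicit bound for it. We have not treated non-singular identities in characteristic two, or for the types $B_n$ ($n\geq3$), $F_4$ and $G_2$.

\end{document}
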